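\documentclass[11pt]{article}
\usepackage{times}
\usepackage{indentfirst}
\usepackage{amsthm,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand\mysection[1]{
  \refstepcounter{section}
  \section*{\normalsize\bf\thesection.~#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centering\Large\rm\bf
A SHORT PROOF OF THE TAIL ASYMPTOTICS\\
FOR RANDOMLY STOPPED HEAVY-TAILED SUMS}

\begin{abstract}
We give a short proof of the theorem of Denisov, Foss and Korshunov that
$$
{\bf P}\{S_\tau>x\}\sim{\bf P}\{M_\tau>x\}
\sim{\bf E}\tau\,{\bf P}\{\xi>x\}\ \mbox{ as }x\to\infty
$$
for a random walk $S_n$ with increments in the class ${\mathcal S}^*$,
its running maximum $M_n$, and an independent time $\tau$ with finite mean.
The hypotheses are the original ones: either ${\bf E}\xi<0$, or
${\bf P}\{c\tau>x\}=o({\bf P}\{\xi>x\})$ for some $c>{\bf E}\xi$.

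The original argument relies on exact asymptotics for ${\bf P}\{M_n>x\}$
that are uniform in $n$. We show that a crude upper bound is enough in
both cases, and prove that bound by stopping one bounded supermartingale.

{\it AMS subject classifications}: Primary 60G50; secondary 60E05, 60F10

{\it Key words and phrases:}
Randomly stopped sums;
Strong subexponential distributions;
Supermartingale;
Kesten's bound
\end{abstract}

\mysection{Introduction}\label{intro}

Consider a random walk $S_0=0$, $S_n=\xi_1+\ldots+\xi_n$, whose increments
are independent copies of an integrable random variable $\xi$, and put
$M_n=\max_{0\le k\le n}S_k$. We write $F$ for the distribution of $\xi$ and
suppose that its tail $\overline F(x)={\bf P}\{\xi>x\}$ never vanishes.
Throughout, $\tau$ takes values in $\{0,1,2,\ldots\}$ and
$0<{\bf E}\tau<\infty$.

Following Kl\"uppelberg [\ref{Kl}], we write $F\in{\mathcal S}^*$ if
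\begin{equation}\label{def}
\int_0^x\overline F(x-y)\overline F(y)\,dy\sim 2a\overline F(x)
\ \mbox{ as }x\to\infty,
\quad\mbox{where }a=\int_0^\infty\overline F(y)\,dy.
\end{equation}
Such a distribution is subexponential; see [\ref{Kl}, Theorem 3.2] or
[\ref{FKZ}, Theorem 3.27]. It therefore has the two basic properties of
subexponential distributions [\ref{FKZ}, Chapter 3]: for each fixed real
$y$ and each fixed $n\ge1$, as $x\to\infty$,
\begin{gather}
\overline F(x+y)\sim\overline F(x),\label{long}\\
{\bf P}\{S_n>x\}\sim{\bf P}\{\xi_1^++\ldots+\xi_n^+>x\}
\sim n\overline F(x).\label{fixed}
\end{gather}
The maximum $M_n$ lies between the two sums in (\ref{fixed}), so its tail
has the same asymptotics. These textbook facts are the only results on
heavy tails that we use without proof.

Kesten's bound extends (\ref{fixed}) to an independent random number of
summands having a finite exponential moment. For $F\in{\mathcal S}^*$,
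Denisov, Foss and Korshunov showed that much less is needed.

\begin{Theorem}[{\rm[\ref{DFK}, Theorem 1]}]\label{main}
Let $F\in{\mathcal S}^*$ and let $\tau$ be independent of $\{\xi_n\}$.
Suppose that either

{\rm(i)} ${\bf E}\xi<0$, or

{\rm(ii)} ${\bf E}\xi\ge0$ and, for some $c>{\bf E}\xi$,
\begin{equation}\label{cond}
{\bf P}\{c\tau>x\}=o(\overline F(x))\ \mbox{ as }x\to\infty.
\end{equation}
Then
$$
{\bf P}\{S_\tau>x\}\sim{\bf P}\{M_\tau>x\}\sim{\bf E}\tau\,\overline F(x)
\ \mbox{ as }x\to\infty.
$$
\end{Theorem}

Properties (\ref{long}) and (\ref{fixed}) do not imply this theorem, since
it fails for some subexponential $F$ [\ref{DFK}, Section 4]. The difficulty
is to control all $n$ at once. In [\ref{DFK}] this is done by quoting the
relation
\begin{equation}\label{uniform}
{\bf P}\{M_n>x\}\sim\frac1{|{\bf E}\xi|}
\int_x^{x+n|{\bf E}\xi|}\overline F(y)\,dy
\ \mbox{ as }x\to\infty,\mbox{ uniformly in }n\ge1,
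\end{equation}
valid for $F\in{\mathcal S}^*$ with negative mean; see Korshunov [\ref{K}]
and [\ref{DFK2004}, Corollary 4]. Later proofs of (\ref{uniform}) appear in
[\ref{FKZ}, Theorem 5.3] and, with an extension to random horizons, in
Foss, Korshunov and Palmowski [\ref{FKP}]. They cut the path into a
geometric number of cycles and estimate the resulting convolutions
uniformly in the horizon. Case (i) goes back to Foss and Zachary
[\ref{FZ}], who built on Asmussen's asymptotics [\ref{A}] for the maximum
of an excursion.

Our proof of Theorem \ref{main} needs none of these results. It rests on
the following inequality.

\begin{Theorem}\label{bound}
Let $F\in{\mathcal S}^*$, $b\ge0$ and $b>{\bf E}\xi$. Then, for some
$K<\infty$,
$$
{\bf P}\{M_n>x\}\le Kn\overline F(x-bn)
\quad\mbox{ for all }n\ge1\mbox{ and all real }x.
$$
\end{Theorem}

This inequality could be deduced from (\ref{uniform}). Our point is that
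it is much easier to prove directly, and that it still gives the whole of
Theorem \ref{main}. In case (ii), the proof in [\ref{DFK}] uses the
integral form of (\ref{uniform}). But for $b<c$ the monotonicity of
$\overline F$ already bounds $n\overline F(x-bn)$ by a suitable integral;
see (\ref{average}) below.

The closest earlier work in method is that of Denisov and Wachtel
[\ref{DW}]. They built sub- and supermartingales from the truncated
integrated tail to find exact asymptotics for the overall supremum and for
the maximum of an excursion. Lemma \ref{drift} below is a variant of the
supermartingale half of their Theorem 1, and our stopping argument is
modelled on their excursion bound. We stop at a deterministic horizon
instead, and we do not seek the sharp constant, which (\ref{fixed})
supplies afterwards. As a result, their submartingale, their analysis of
the position at the crossing time and Wald's identity are not needed.

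In Section \ref{sec.bound} we prove Theorem \ref{bound} from (\ref{def})
and (\ref{long}). In Section \ref{sec.main} we deduce Theorem \ref{main}.

\mysection{An upper bound for maxima; proof of Theorem \ref{bound}}
\label{sec.bound}

Put $\eta=\xi-b$, so that ${\bf E}\eta<0$. Define
$$
V(t)=\int_{\max(t,A)}^\infty\overline F(y)\,dy,\qquad t\in{\bf R},
$$
where $A>0$ is so large that
$V(A)=\int_A^\infty\overline F(y)\,dy<|{\bf E}\eta|$. The function $V$ is
bounded and non-increasing, and it is strictly decreasing on $[A,\infty)$.

\begin{Lemma}\label{drift}
There exists $R>A$ such that ${\bf E}V(t-\eta)\le V(t)$ for all $t\ge R$.
\end{Lemma}

\begin{proof}
For $t>A$,
$$
V(t-\eta)-V(t)=\int_0^{t-A}\overline F(t-y){\bf I}\{\eta>y\}\,dy
-\int_0^\infty\overline F(t+y){\bf I}\{\eta<-y\}\,dy.
$$
Let $I_1$ and $I_2$ be the expectations of these two integrals. With
$s=t+b$,
$$
I_1=\int_b^{s-A}\overline F(s-y)\overline F(y)\,dy.
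$$
This is the integral in (\ref{def}) at the point $s$, with the pieces over
$[0,b]$ and $[s-A,s]$ removed. By monotonicity, those pieces are at least
$\overline F(s)\int_0^b\overline F(y)\,dy$ and
$\overline F(s)\int_0^A\overline F(y)\,dy$. Hence, as $t\to\infty$,
\begin{eqnarray*}
I_1&\le&\Bigl(\int_b^\infty\overline F(y)\,dy
+\int_A^\infty\overline F(y)\,dy+o(1)\Bigr)\overline F(s)\\
&\le&({\bf E}\eta^++V(A)+o(1))\overline F(t).
\end{eqnarray*}
By (\ref{long}) and Fatou's lemma,
$I_2\ge({\bf E}\eta^-+o(1))\overline F(t)$, where $\eta^-=\max(-\eta,0)$.
Thus
$$
{\bf E}V(t-\eta)-V(t)=I_1-I_2\le({\bf E}\eta+V(A)+o(1))\overline F(t),
$$
which is negative for large $t$ by the choice of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Fix $n$ and $x$, and put $z=x-bn$. If $z<1$, the inequality holds with any
$K\ge1/\overline F(1)$, so let $z\ge1$. Set
$$
T_k=S_k-bk,\qquad \sigma=\inf\{k\ge0:T_k>z\}\le\infty.
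$$
Since $b\ge0$, the event $\{M_n>x\}$ is contained in $\{\sigma\le n\}$.
For $k<\sigma$ we have $z+R-T_k\ge R$. So, by Lemma \ref{drift},
$$
Y_k=V(z+R-T_{\min(k,\sigma)})-V(z+R),\qquad k\ge0,
$$
is a bounded supermartingale with $Y_0=0$. On the event $\{\sigma\le n\}$,
$$
Y_n\ge V(R)-V(R+1)\equiv\delta>0,
$$
while on its complement
$$
Y_n\ge V(z+R+|T_n|)-V(z+R)\ge-|T_n|\overline F(z).
$$
As ${\bf E}|T_n|\le n{\bf E}|\eta|$, it follows that
$$
0\ge{\bf E}Y_n\ge\delta\,{\bf P}\{\sigma\le n\}
-n{\bf E}|\eta|\,\overline F(z).
$$
This proves the theorem with
$K=\max({\bf E}|\eta|/\delta,\,1/\overline F(1))$.
\end{proof}

\mysection{Proof of Theorem \ref{main}}\label{sec.main}

By independence and (\ref{fixed}), for each fixed $N$,
$$
\lim_{x\to\infty}\frac{{\bf P}\{S_\tau>x,\tau\le N\}}{\overline F(x)}
=\lim_{x\to\infty}\frac{{\bf P}\{M_\tau>x,\tau\le N\}}{\overline F(x)}
={\bf E}\{\tau;\tau\le N\},
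$$
and the right side tends to ${\bf E}\tau$ as $N\to\infty$. Since
$S_\tau\le M_\tau$, both equivalences follow once we show that
$$
\Delta_N\equiv\limsup_{x\to\infty}
\frac{{\bf P}\{M_\tau>x,\tau>N\}}{\overline F(x)}\to0
\ \mbox{ as }N\to\infty.
$$

In case (i), Theorem \ref{bound} with $b=0$ gives
$\Delta_N\le K{\bf E}\{\tau;\tau>N\}\to0$.

In case (ii), choose $b\in({\bf E}\xi,c)$; then $b>0$. Because
$\overline F(x-bn)\le\overline F(x-y)$ for $y\ge bn$, Theorem \ref{bound}
gives
\begin{equation}\label{average}
{\bf P}\{M_n>x\}\le Kn\overline F(x-bn)
\le\frac K{c-b}\int_{bn}^{cn}\overline F(x-y)\,dy.
\end{equation}
For $N<n\le x/c$, the last integral is at most
$\int_{bN}^x\overline F(x-y){\bf I}\{cn>y\}\,dy$. As in [\ref{DFK}], we
average over these $n$ with weights ${\bf P}\{\tau=n\}$ and bound the
contribution of $n>x/c$ by ${\bf P}\{c\tau>x\}$. For $x>bN$ this yields
$$
{\bf P}\{M_\tau>x,\tau>N\}\le{\bf P}\{c\tau>x\}
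+\frac K{c-b}\int_{bN}^x\overline F(x-y){\bf P}\{c\tau>y\}\,dy.
$$
Therefore, by (\ref{def}) and (\ref{cond}),
$$
\Delta_N\le\frac{2aK}{c-b}\,
\sup_{y\ge bN}\frac{{\bf P}\{c\tau>y\}}{\overline F(y)}\to0
\ \mbox{ as }N\to\infty,
$$
and Theorem \ref{main} is proved.\qed

\section*{\normalsize References}

\newcounter{bibcoun}
\begin{list}{\arabic{bibcoun}.}{\usecounter{bibcoun}\itemsep=0pt}
\small

\item\label{A}
Asmussen, S., 1998.
Subexponential asymptotics for stochastic processes: extremal behavior,
stationary distributions and first passage probabilities.
Ann. Appl. Probab. 8, 354--374.

\item\label{DFK2004}
Denisov, D., Foss, S. and Korshunov, D., 2004.
Tail asymptotics for the supremum of a random walk when the mean is not
finite.
Queueing Systems 46, 15--33.

\item\label{DFK}
Denisov, D., Foss, S. and Korshunov, D., 2010.
Asymptotics of randomly stopped sums in the presence of heavy tails.
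Bernoulli 16, 971--994. arXiv:0808.3697.

\item\label{DW}
Denisov, D. and Wachtel, V., 2012.
Martingale approach to subexponential asymptotics for random walks.
Electron. Commun. Probab. 17, no. 6, 1--9.

\item\label{FKP}
Foss, S., Korshunov, D. and Palmowski, Z., 2023.
Maxima over random time intervals for heavy-tailed compound renewal and
L\'evy processes.
arXiv:2303.17315.

\item\label{FKZ}
Foss, S., Korshunov, D. and Zachary, S., 2013.
An introduction to heavy-tailed and subexponential distributions, 2nd ed.
Springer.

\item\label{FZ}
Foss, S. and Zachary, S., 2003.
The maximum on a random time interval of a random walk with long-tailed
increments and negative drift.
Ann. Appl. Probab. 13, 37--53.

\item\label{Kl}
Kl\"uppelberg, C., 1988.
Subexponential distributions and integrated tails.
J. Appl. Probab. 25, 132--141.

\item\label{K}
Korshunov, D., 2002.
Large-deviation probabilities for maxima of sums of independent random
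variables with negative mean and subexponential distribution.
Theory Probab. Appl. 46, 355--366.

\end{list}

\end{document}
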